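# Sharp error bounds for the reduced density matrix approach to one-dimensional ultracold bosons

Claude

*Autonomous unpublished manuscript*

## Abstract

The accuracy of the variational two-boson reduced density matrix method with the D and G conditions is determined analytically for $N$ harmonically trapped bosons with contact coupling $g$, in a complete basis. At fixed $\beta=g(N-1)$ the error in the total energy is $O(1/N)$, so the method reproduces both the Gross–Pitaevskii energy and its Bogoliubov correction. Up to logarithms, the correlation energy is recovered for $g\ll N^{-1/2}$. Beyond this threshold, and up to $g\sim\sqrt N$, the relative error is bounded above and below by constant multiples of $\min(g^{4/3},1)$. The method therefore misses a finite fraction of the energy at any fixed $g>0$ as $N\to\infty$. Imposing the same conditions on the particle-number sectors of spatial cells is proved to remove this defect.

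## 1 Introduction

A trapped one-dimensional Bose gas passes through several regimes as its repulsive contact coupling $g$ increases. In oscillator units, Gross–Pitaevskii (GP) theory gives the leading energy of a large system for $g^2\ll N$, and the gas fermionises for $g^2\gg N$ [2]. In the mean-field limit, where $\beta=g(N-1)$ is fixed, the next term is given by Bogoliubov theory, which has been justified for broad classes of interactions [3–5].

A single method covering all of these regimes would be valuable. One candidate minimises the energy over two-particle reduced density matrices (2-RDMs) obeying the necessary $N$-representability conditions D and G [6,7]. Gidofalvi and Mazziotti found these conditions to be exact for bosons with harmonic interactions [8]. Knight, Quiney and Martin applied them to the contact interaction [1]. From calculations with 20 orbitals and $2\le N\le10^4$, they argued that the method is accurate from few to many bosons over a wide range of couplings. No error bound was given. The proofs in [3–5] do not supply one, because they use an $N$-particle state, which a trial 2-RDM need not possess.

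The closest analytic results concern fermions. Hastings showed that the two-index conditions can miss second-order perturbation theory [9]. Nakata proved that adding the $T_2'$ condition yields the leading correlation energy of the dense electron gas [10], and analysed the non-additivity of the method for replicated fragments [11]. Verstichel *et al.* introduced subsystem constraints to repair molecular dissociation [12]. We know of no corresponding bounds for the contact Bose gas.

In this work we replace the numerical accuracy claim of [1] by a theorem. It shows where the method improves on mean-field theory, gives the exact order of the error where it does not, and provides a stronger relaxation that remains accurate.

Several tools are borrowed. Completing squares of number-conserving operators, and absorbing cubic terms into squares, are familiar from [13,14]. The physical trial state follows [4]. The local conditions adapt the idea of [12], using Fock-space localisation [15].

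## 2 Theory

Throughout, $N\ge2$, $g>0$, and
$$\epsilon=\frac1{N-1},\qquad \beta=g(N-1),\qquad \lambda=\ln(e+\beta).$$
The letters $c,C$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Unlabelled norms are $L^2$ norms, and $p=-i\partial_x$. We often use $\|f\|_\infty^2\le\|f\|\|f'\|$.

### 2.1 The Reduced Density Matrix

Let $\Gamma$ be an operator of unit trace on the symmetric two-particle space. Put $\gamma=\operatorname{Tr}_2\Gamma$ and $\rho(x)=\gamma(x,x)$. The RDMs of [1] are $N(N-1)\Gamma$ and $N\gamma$. For a bounded one-particle operator $A$, define
$$s(A)=\operatorname{Tr}\Gamma(A^\dagger\otimes A),\qquad q(A)=\operatorname{Tr}\gamma A^\dagger A .$$
The D condition is $\Gamma\ge0$. The G condition expresses the positivity of $(\sum_iA_i)^\dagger(\sum_iA_i)$ and reads
$$s(A)+\epsilon\,q(A)\ge0\quad\text{for all }A.\tag{1}$$
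We will use
$$s(A)=s(A^\dagger),\qquad |s(A)|\le q(A),\qquad s(A)\ge|\operatorname{Tr}\gamma A|^2-\epsilon\,q(A).\tag{2}$$
These follow, respectively, from exchange symmetry, from D and Cauchy–Schwarz, and from (1) applied to $A-\operatorname{Tr}\gamma A$.

### 2.2 The Trapped Gas and its Relaxations

With $h=\frac12(p^2+x^2)$, the Hamiltonian and the energy per particle are
$$H=\sum_ih_i+g\sum_{i<j}\delta(x_i-x_j),\qquad e(\Gamma)=\operatorname{Tr}h\gamma+\frac\beta2\operatorname{Tr}\delta\Gamma,\tag{3}$$
where $\operatorname{Tr}\delta\Gamma=\int\Gamma(x,x;x,x)\,dx$. We call $\Gamma$ *feasible* if it obeys D and G and $\operatorname{Tr}h\gamma<\infty$. Let $E_N$ be the exact ground-state energy, and let $E_{\rm DG}$ be the infimum of $Ne(\Gamma)$ over feasible $\Gamma$. The first lemma identifies $E_{\rm DG}$ with the basis-set limit of the program in [1].

**Lemma 1.** *Let $\Pi$ project onto the lowest $K$ eigenfunctions of $h$, or of $h$ plus a bounded potential. For each feasible $\Gamma$ there are feasible $\Gamma_K$ in this basis, with 1-RDM proportional to $\Pi\gamma\Pi$, such that $e(\Gamma_K)\to e(\Gamma)$.*

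*Proof.* Let $\Gamma^0=\Pi^{\otimes2}\Gamma\Pi^{\otimes2}$, and diagonalise the positive operator $\Delta=\Pi\gamma\Pi-\operatorname{Tr}_2\Gamma^0=\sum_it_i|u_i\rangle\langle u_i|$. Add $\sum_it_i|u_i\otimes u_i\rangle\langle u_i\otimes u_i|$ to $\Gamma^0$. The result has partial trace $\Pi\gamma\Pi$. It satisfies (1), because the added terms contribute nonnegatively to $s(A)$ and $\Gamma$ satisfies (1) for $\Pi A\Pi$.

As $K\to\infty$, $\Pi\to1$ strongly in the form norm of $h$, in which $\delta$ is a bounded form. Hence $e(\Gamma^0)\to e(\Gamma)$. The added energy is at most $C(1+\beta)\operatorname{Tr}h\Delta\to0$. Finally divide by the trace, which tends to one. ∎

We also define a stronger relaxation. Put $R_0=(3\beta/2)^{1/3}$, $\ell_0=\sqrt N/R_0^2$, and
$$t_j(x)=(1-|x/\ell_0-j|)_+,\qquad \chi_j=t_j\Big/\Big(\sum_{i\in\mathbb Z}t_i^4\Big)^{1/4}.$$
Retain the $O(1+\beta/\sqrt N)$ cells with $|j|\le1+R_0/\ell_0$. For each retained $\chi=\chi_j$, the *local conditions* require
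$$N\chi\gamma\chi=\sum_{n=1}^Nw_nn\gamma_n,\qquad N(N-1)\chi^{\otimes2}\Gamma\chi^{\otimes2}=\sum_{n=2}^Nw_nn(n-1)\Gamma_n.\tag{4}$$
Here $w_0,\dots,w_N$ are probabilities and $\gamma_1$ is a density matrix. For $n\ge2$, $\Gamma_n$ is feasible for $n$ particles and $\gamma_n=\operatorname{Tr}_2\Gamma_n$. These are semidefinite constraints on $w_1\gamma_1$ and the $w_n\Gamma_n$.

Every $N$-boson state $\Psi$ of finite energy satisfies (4). To see this, let
$$\Psi_n=\prod_{i\le n}\chi(x_i)\prod_{i>n}\sqrt{1-\chi(x_i)^2}\;\Psi .$$
The traces and RDMs of the positive $n$-boson operators $\binom Nn\operatorname{Tr}_{n+1,\dots,N}|\Psi_n\rangle\langle\Psi_n|$ give (4) by the binomial theorem.

Let $E_{\rm loc}$ be the infimum of $Ne(\Gamma)$ over feasible $\Gamma$ that satisfy (4).

### 2.3 The Gross–Pitaevskii Equation

Let $e_{\rm GP}$ be the minimum of $\langle u,hu\rangle+\frac\beta2\int|u|^4$ over $\|u\|=1$. A product trial state gives
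$$0\le E_{\rm DG}\le E_{\rm loc}\le E_N\le Ne_{\rm GP}.\tag{5}$$
By convexity and rearrangement, the positive minimiser $\phi$ is unique, even and decreasing in $|x|$. It is the zero-energy ground state of
$$M=\tfrac12p^2+U\ge0,\qquad U=\tfrac12x^2+\beta\phi^2-\mu ,$$
where $\mu$ is the chemical potential. Put $R=\sqrt{2\mu}\ge1$. Omitting the kinetic energy gives the Thomas–Fermi minimum $e_{\rm TF}=\frac3{10}R_0^2$, attained at $\rho_{\rm TF}=(R_0^2-x^2)_+/2\beta$.

**Lemma 2.** *We have $R^3\asymp1+\beta$, $e_{\rm GP}\asymp R^2$, and*
$$\tfrac12\|\phi'\|^2\le e_{\rm GP}-e_{\rm TF}\le C\lambda R^{-2},\qquad \beta\phi^2\le\mu,\qquad\phi^2\le C/R,\tag{6}$$
$$\beta\phi(x)^2\ge\tfrac14R(R-|x|)\quad\text{for }|x|\le R-28R^{-1/3}.\tag{7}$$
*For all $f\perp\phi$,*
$$\frac{\|f\|^2}{R^2}+\frac{\|f'\|^2}{\lambda^2}+\frac{\|f\|_\infty^2}{\lambda R}+\int_{|x|>3R}|f|^2\le C\langle f,Mf\rangle.\tag{8}$$

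*Proof.* For $\beta\ge1$, take a normalised $u$ with $u^2\propto\rho_{\rm TF}\min\{1,R_0^{1/3}(R_0-|x|)\}$. Its energy exceeds $e_{\rm TF}$ by
$$\tfrac12\|u'\|^2+\tfrac\beta2\|u^2-\rho_{\rm TF}\|^2\le C\lambda R_0^{-2}+C\beta R_0^{-5}.$$
For $\beta\le1$ use a Gaussian. Since $\max(\frac12,e_{\rm TF})\le e_{\rm GP}\le\mu\le2e_{\rm GP}$, the energy statements follow. The inequality $\phi''(0)\le0$ gives $\beta\phi^2\le\mu$. Together with $\|\phi\|_\infty^2\le\|\phi'\|$ for $\beta\le1$, this proves (6).

For $0\le x\le R$, test $M\ge0$ with the lowest Dirichlet mode of $[x,x+a]$, where $a=R^{-1/3}$. As $\phi$ decreases,
$$U(x)\ge-\frac{\pi^2}{2a^2}-xa-\frac{a^2}2\ge-7R^{2/3}.$$
This implies (7). Note also that $U\ge0$ for $|x|\ge R$ and $U\ge\frac12$ for $|x|\ge R+1$.

Write $f=\phi F$, so that $\mathcal D:=\|\phi F'\|^2=2\langle f,Mf\rangle$. For $y\ge x\ge R+1$ the maximum principle gives $\phi(y)\le\phi(x)e^{x-y}$. Therefore $\int_x^\infty\phi^2\le3R\phi(x)^2$ for all $x\ge0$. Integration by parts and Cauchy–Schwarz on each half-line yield
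$$\|f\|^2+|F(0)|^2=\|\phi(F-F(0))\|^2\le36R^2\mathcal D .$$
If $\chi$ rises linearly from $0$ at $|x|=R+1$ to $1$ at $|x|=2R+1$, then
$$\|\chi f\|^2\le2\langle\chi f,M\chi f\rangle\le2\mathcal D+2R^{-2}\|f\|^2 .$$
This bounds the first and last terms of (8).

Let $x_1=(R-28R^{-1/3})_+$. Let $F_1$ equal $F$ on $[-x_1,x_1]$, continued by constants outside. By (7), $\int_0^{x_1}\phi^{-2}\le C\lambda R^2$, so $\|F_1\|_\infty^2\le C\lambda R^2\mathcal D$. With (6) this gives $\|(\phi F_1)'\|^2\le C\lambda^2\mathcal D$.

For $f_2=\phi(F-F_1)$, monotonicity of $\phi$ gives $|f_2(x)|^2\le(|x|-x_1)_+\mathcal D$. Hence
$$\|f_2'\|^2\le\mathcal D-2\int U|f_2|^2\le\mathcal D+14R^{2/3}(R-x_1)^2\mathcal D\le C\mathcal D .$$
This bounds the second term of (8). The third follows from the first two. ∎

### 2.4 The Bogoliubov Correction

Let $f_1,\dots,f_{K-1}$ be the lowest excited eigenfunctions of $M$, chosen real, and let $\mathfrak k$ be their span. On $\mathfrak k$, let $W$ be the compression of $\beta\phi^2$, and set
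$$L=M+2W,\qquad S=M^{-1/2}(M^{1/2}LM^{1/2})^{1/2}M^{-1/2},$$
$$Z=\tfrac12(S-1),\qquad Y=1-S^{-1},\qquad b_K=\operatorname{Tr}ZMZ .$$
Then $SMS=L$, and consequently
$$ZM+MZ+2ZMZ=W,\qquad(1+Z)M(1+Z)+ZMZ=M+W.\tag{9}$$
With $\hat c=(1+Z)\hat a+Z\hat a^\dagger$, the Bogoliubov Hamiltonian is
$$\mathbb H=\sum_{ij}(M+W)_{ij}\hat a_i^\dagger\hat a_j+\hat B+\hat B^\dagger=\sum_{ij}M_{ij}\hat c_i^\dagger\hat c_j-b_K,\qquad \hat B=\tfrac12\sum_{ij}W_{ij}\hat a_i\hat a_j .$$
Its ground state is the Gaussian $\Phi\propto e^{-y\cdot Sy/2}$ in oscillator coordinates $y$, with energy $-b_K$. By the variational principle $b_K$ increases with $K$. The Bogoliubov correction is $-b$, where $b=\lim_Kb_K$ depends only on $\beta$.

**Lemma 3.** *We have $0\le Y\le1$ and*
$$Y(x,x)\le\frac{2R^2}{\sqrt{x^2+R^2}},\qquad b\le\beta R.\tag{10}$$
*For sufficiently large $\beta$, $b\asymp\beta^{4/3}$.*

*Proof.* Since $M\le L\le M+2\mu$, operator monotonicity of the square root gives $1\le S\le1+\mu M^{-1}$. Thus $0\le Y\le\mu(M+\mu)^{-1}$. Moreover $4(M+\mu)\ge p^2+x^2+R^2$. Integrating $(|f|^2)'$ outwards from $x$ therefore gives
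$$\sqrt{x^2+R^2}\,|f(x)|^2\le4\langle f,(M+\mu)f\rangle,$$
which proves the kernel bound. From $2W=YL+LY-YLY$ and $YLY=4ZMZ$ we obtain
$$4b_K\le\operatorname{Tr}L(2Y^2-Y^3)=2\operatorname{Tr}WY\le4\beta R .$$

For the lower bound let $d=\lceil R^2\rceil$. Within the span of the first $d+1$ Dirichlet modes of $[-R/2,R/2]$, choose a $d$-dimensional subspace orthogonal to $\phi$, with projector $O$. Then $\operatorname{Tr}OM\le CdR^2$. For large $\beta$, (7) gives $\operatorname{Tr}O\beta\phi^2\ge dR^2/8$. Trace the first identity in (9) against $O$, apply Cauchy–Schwarz, and let $K\to\infty$. This gives $dR^2/8\le C(dR^2b)^{1/2}+2b$, so $b\ge cR^4$. ∎

## 3 Results

**Theorem.** *There are absolute constants $c,C>0$ with the following properties.*

*(a) If $(1+\beta)^2\lambda^3\le cN$, then*
$$Ne_{\rm GP}-b-\frac{C\lambda^3(1+\beta)^{10/3}}N\le E_{\rm DG}\le E_N\le Ne_{\rm GP}-b+\frac{C(1+\beta)^{10/3}}N.\tag{11}$$

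*(b) If $CN^{-1}\ln N\le g^2\le cN$, then*
$$c\min(g^{4/3},1)\le\frac{E_N-E_{\rm DG}}{E_N}\le C\min(g^{4/3},1).\tag{12}$$

*(c) If $\beta\ge1$, then*
$$0\le\frac{E_N-E_{\rm loc}}{E_N}\le C\Big[(g^2/N)^{1/3}+\lambda\beta^{-4/3}\Big].\tag{13}$$

We first bound the correlations that D and G permit, and then prove (a), (c) and (b) in turn.

### 3.1 Correlations

For feasible $\Gamma$ and an orthogonal projector $Q$, set
$$\Gamma_Q=Q^{\otimes2}\Gamma Q^{\otimes2},\qquad\gamma_Q=Q\gamma Q,\qquad\gamma_{QQ}=\operatorname{Tr}_2\Gamma_Q,\qquad s_Q(A)=s(QAQ).$$
The G and D conditions give, respectively,
$$s_Q(A)\ge-\epsilon\operatorname{Tr}\gamma_QA^\dagger A,\qquad|s_Q(A)|\le\operatorname{Tr}\gamma_{QQ}A^\dagger A.\tag{14}$$
We need only $Q=1$ and the projector onto $\mathfrak k$. In both cases $\operatorname{Tr}\delta\Gamma_Q=\frac1{2\pi}\int\Sigma(k)\,dk$, where $\Sigma(k)=s_Q(e^{ikx})$. The integral converges absolutely, because the distribution of $x_1-x_2$ lies in $H^1$.

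The immediate bound $\Sigma\ge-\epsilon$ is not integrable. The next lemma controls the negative part $\Sigma_-$ by kinetic energy.

**Lemma 4.** *For $0<\Lambda\le P/2$,*
$$\int\Sigma(k)_-\,dk\le C\epsilon P\operatorname{Tr}\gamma_Q\Big(1+\frac{p^2}{\Lambda^2}\Big)+\frac{C\Lambda}{P^2}\operatorname{Tr}\gamma_{QQ}\,p^2.\tag{15}$$

*Proof.* For $|k|\le P$ use (14). For $|k|>P$ put
$$t=(|k|/P)^{2/3},\quad\Pi=1(|p|\le\Lambda t),\quad V_k=\Pi e^{ikx},\quad B_k=e^{ikx}(1-\Pi)+V_k .$$
Expanding the quadratic form $s_Q$ and using $s_Q(A)=s_Q(A^\dagger)$ gives
$$\Sigma(k)=\tfrac12s_Q(B_k)+\tfrac12s_Q(B_{-k})+s_Q(tV_k+t^{-1}V_{-k}^\dagger)-(1+t^2)s_Q(V_k)-(1+t^{-2})s_Q(V_{-k}).$$
Let $\Theta_k=1(||p|-|k||\le\Lambda t)$. Since $\Lambda t\le|k|/2$,
$$V_{\pm k}^\dagger V_{\pm k}\le\Theta_k\le1-\Pi\le p^2/(\Lambda t)^2 .$$
Apply the first inequality of (14) to the first three terms of the identity, and the second to the last two:
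$$\Sigma(k)_-\le\epsilon\operatorname{Tr}\gamma_Q\Big(\frac{4p^2}{\Lambda^2t^2}+\frac2{t^2}+2t^2\Theta_k\Big)+4t^2\operatorname{Tr}\gamma_{QQ}\Theta_k .$$
Now $\int_{|k|>P}t^{-2}dk=6P$. At fixed $p$, $\Theta_k\neq0$ implies $t\le t_*:=(2|p|/P)^{2/3}$ and confines $k$ to a set of measure at most $4\Lambda t_*$. Thus $\int_{|k|>P}t^2\Theta_k\,dk\le16\Lambda p^2/P^2$. As $\Lambda/P^2\le P/\Lambda^2$, (15) follows. ∎

Take $Q=1$, $T=\operatorname{Tr}p^2\gamma$, $\Lambda=\sqrt T$ and $P=2N^{1/3}\Lambda$. Use (2) for $|k|\le P$ and (15) for $|k|>P$. The omitted Fourier modes contribute at most
$$P^{-2}\|\rho'\|^2\le4P^{-2}\|\rho\|_\infty T\le4P^{-2}T^{3/2}$$
to $\int\rho^2$. Every feasible $\Gamma$ therefore obeys an inequality of Lieb–Oxford type (compare [16] for physical states):
$$\operatorname{Tr}\delta\Gamma\ge\int\rho^2-CN^{-2/3}\sqrt T.\tag{16}$$
Inserting this in (3) and minimising $\frac12T-C\beta N^{-2/3}\sqrt T$ gives
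$$E_{\rm DG}/N\ge e_{\rm TF}-C\beta^2N^{-4/3}.\tag{17}$$

### 3.2 Ground-state Energies at Weak Coupling

This subsection proves (a). For the lower bound, Lemma 1 allows us to take $\Gamma$ in the basis $\phi,f_1,\dots,f_{K-1}$. All estimates will be uniform in $K$. Let $Q$ project onto $\mathfrak k$, and put $\tau=\operatorname{Tr}M\gamma$ and $\tau_2=\operatorname{Tr}M\gamma_{QQ}$.

**An exact decomposition.** For a function $v$ write $\tilde v=v-\int v\phi^2$ and $[v]=Q\tilde vQ$. For a kernel $w(x,y)$, let $\tilde w$ be the two-body potential obtained by making this subtraction in both variables. Thus $\tilde\delta=\delta(x-y)-\phi(x)^2-\phi(y)^2+\int\phi^4$. Since $\mu=e_{\rm GP}+\frac\beta2\int\phi^4$,
$$\mathcal F:=e(\Gamma)-e_{\rm GP}=\tau+\tfrac\beta2\operatorname{Tr}\Gamma\tilde\delta .$$
Put $X(f)=|\phi\rangle\langle f|+|f\rangle\langle\phi|$ and $|W\rangle=\sum W_{ij}f_i\otimes f_j$. Split each particle into its $\phi$ and $\mathfrak k$ components. Using $\int\tilde\delta(x,y)\phi(y)^2dy=0$ and Bose symmetry, we find
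$$\begin{aligned}\mathcal F={}&\tau_2+\tfrac\beta2\operatorname{Tr}\Gamma_Q\tilde\delta\\&+\operatorname{Tr}\Gamma\Big\{(M+W)\otimes|\phi\rangle\langle\phi|+\tfrac12\big(|W\rangle\langle\phi\otimes\phi|+{\rm h.c.}\big)+\beta\sum_nX(f_n)\otimes[\phi f_n]\Big\}.\end{aligned}\tag{18}$$
Define $u_n=M^{1/2}f_n$, $v_n=\beta\phi L^{-1}Su_n$, and
$$A_n=|\phi\rangle\langle(1+Z)u_n|+|Zu_n\rangle\langle\phi|+[v_n].$$
In $\sum_ns(A_n)$, the first two pieces of $A_n$ reproduce the first two terms in braces, by (9). Their cross terms with $[v_n]$ give $\sum_nX(Su_n)\otimes[v_n]$, which is the third term because $SMS=L$. Finally, $\sum_nv_n(x)v_n(y)=\frac\beta2\theta(x,y)$, where $\theta=2\beta\phi L^{-1}\phi$ and $L^{-1}$ is extended by zero outside $\mathfrak k$. Hence
$$\mathcal F=\sum_ns(A_n)+\tau_2+\tfrac\beta2\operatorname{Tr}\Gamma_Q(\tilde\delta-\tilde\theta).\tag{19}$$

**The remainder.** By (6) and (8), $\beta\|(\phi f)'\|^2\le C\lambda^2R^2\langle f,Mf\rangle$ on $\mathfrak k$. Choose $P=C_1\lambda R$ with $C_1$ a large constant. Then $\langle f,Lf\rangle\ge2\beta\langle\phi f,(1+p^2/P^2)\phi f\rangle$. The variational formula for $L^{-1}$ gives the operator inequality
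$$0\le\theta\le\kappa:=(1+p^2/P^2)^{-1},\qquad\kappa(x,y)=\tfrac P2e^{-P|x-y|}.\tag{20}$$
The continuous positive semidefinite kernel $\kappa-\theta$ can be written as $\sum_\alpha w_\alpha(x)w_\alpha(y)$ with $\sum_\alpha w_\alpha^2\le P/2$. Applying (14) to each $\tilde w_\alpha$ yields
$$\operatorname{Tr}\Gamma_Q(\tilde\kappa-\tilde\theta)\ge-2\epsilon P\operatorname{Tr}\gamma_Q .$$
With $c_k=\int e^{ikx}\phi^2$, the other part is
$$\operatorname{Tr}\Gamma_Q(\tilde\delta-\tilde\kappa)=\int\frac{dk}{2\pi}\,\frac{k^2}{k^2+P^2}\,s_Q(e^{ikx}-c_k).$$
For $|k|\le P$ the last factor is at least $-4\epsilon\operatorname{Tr}\gamma_Q$. For $|k|>P$ it is at least $-\Sigma(k)_--2|c_k||\hat\rho_{QQ}(k)|$, where $\rho_{QQ}$ is the density of $\gamma_{QQ}$. By Plancherel, (6) and (8),
$$\int_{|k|>P}|c_k||\hat\rho_{QQ}|\,dk\le\frac C{P^2}\|(\phi^2)'\|\,\|\rho_{QQ}'\|\le\frac C{P^2}\cdot\frac{\lambda^{1/2}}{R^{3/2}}\cdot\lambda^{3/2}R^{1/2}\tau_2 .$$
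Lemma 4 with $\Lambda=1/R$, together with (8), now gives
$$\operatorname{Tr}\Gamma_Q(\tilde\delta-\tilde\theta)\ge-C\epsilon P\lambda^2R^2\tau-\frac{C\lambda^2}{RP^2}\tau_2,$$
with $C$ independent of $C_1$. Since $\beta\le CR^3$, fixing $C_1$ large enough yields
$$\tau_2+\tfrac\beta2\operatorname{Tr}\Gamma_Q(\tilde\delta-\tilde\theta)\ge-C\epsilon\lambda^3R^6\tau.\tag{21}$$

**The squares.** Let $a_n=\operatorname{Tr}\gamma A_n$ and $\zeta=\sum_n[v_n]Zu_n$. Direct multiplication gives
$$\sum_nA_n^\dagger A_n=(1+Z)M(1+Z)+b_K|\phi\rangle\langle\phi|+\sum_n[v_n]^2+X(\zeta).$$
The first term is at most $M+\mu Q$ by (9), and $\sum_n[v_n]^2\le\beta PQ$ by (20). Thus (2) and (8) imply
$$\sum_ns(A_n)\ge\sum_n|a_n|^2-\epsilon\operatorname{Tr}\gamma X(\zeta)-\epsilon b_K-C\epsilon\lambda R^6\tau.\tag{22}$$
Because $L^{-1}SMZ=Y/2$, every real $f\in\mathfrak k$ satisfies
$$\langle f,\zeta\rangle=\frac\beta2\Big(\int f(x)\phi(x)Y(x,x)\,dx-\langle\phi^3,Yf\rangle\Big).$$
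We have $\int Y(x,x)^2dx\le CR^3$ by (10), as well as $2\beta\|\phi f\|^2\le\langle f,Lf\rangle$ and $\beta\|\phi^3\|\le\mu$. With (8), these give $|\langle f,\zeta\rangle|\le CR^3\langle f,Lf\rangle^{1/2}$. Consequently
$$\zeta=\sum_nz_nSu_n,\qquad\sum_nz_n^2=\langle\zeta,L^{-1}\zeta\rangle\le CR^6 .$$
Since $X(Su_n)=A_n+A_n^\dagger-2[v_n]$,
$$\operatorname{Tr}\gamma X(\zeta)=2\sum_nz_n\big(\operatorname{Re}a_n-\operatorname{Tr}\gamma[v_n]\big).$$
If $\rho_Q$ is the density of $\gamma_Q$, then $\theta\le1$ and (8) give
$$\sum_n(\operatorname{Tr}\gamma[v_n])^2\le\tfrac\beta2\|\rho_Q-\phi^2\operatorname{Tr}\gamma_Q\|^2\le C\lambda R^6\tau^2 .$$
Complete the square in $a_n$ in (22), and combine the result with (19) and (21):
$$\mathcal F\ge-\epsilon b_K-C\epsilon^2R^6-C\epsilon\lambda^3R^6\tau.\tag{23}$$

**Closing the estimate.** The decomposition is algebraic and remains valid with $M$ replaced by $M/2$. This replaces $\mathcal F$ by $\mathcal F-\tau/2$ and changes only the constants in (8), (10) and (23). Under the hypothesis of (a), $\epsilon\lambda^3R^6$ is small, so this second version of (23) gives
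$$\mathcal F\ge\tau/4-C\epsilon R^4.\tag{24}$$
If $\mathcal F\le0$, then $\tau\le C\epsilon R^4$, and (23) yields $\mathcal F\ge-\epsilon b-C\epsilon^2\lambda^3R^{10}$. If $\mathcal F>0$, that bound is trivial. Multiplying by $N$ and using $N\epsilon=1+\epsilon$ proves the lower bound in (11).

**The upper bound.** The two-point functions of $\Phi$ are $\langle\hat a^\dagger\hat a\rangle=\frac12ZY\le Z^2$ and $\langle\hat a\hat a\rangle=-\frac12Z(2-Y)$. Each is an operator $O$ equal to $Z$ times a contraction. Hence (8) and (10) give
$$\int|O(x,x)|^2dx\le\int\sup_x|O(x,y)|^2dy\le C\lambda R\operatorname{Tr}O^\dagger MO\le C\lambda R^5 .$$
Wick's theorem then gives $I:=\int\|\hat a(x)^2\Phi\|^2dx\le C\lambda R^5$, and so
$$\|\hat B\Phi\|\le\tfrac\beta2\|\phi^2\|\sqrt I\le C\lambda^{1/2}R^5 .$$
Let $\mathcal N$ be the number of excitations. Integrate its density using Cauchy–Schwarz on $|x|\le3R$ and the last term of (8) elsewhere. This gives $\langle\mathcal N\rangle\le C\lambda^{1/2}R^3+Cb_K\le CR^4$. By Wick's theorem, $\langle(\mathcal N+1)^2\rangle\le CR^8$.

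Let $\Phi_n$ be the $n$-particle component of $\Phi$, and take
$$\Psi=\sum_{n\le N}\frac{\hat a^\dagger(\phi)^{N-n}}{\sqrt{(N-n)!}}\,\Phi_n,\qquad\|\Psi\|\le1 .$$
We evaluate $H-Ne_{\rm GP}=\sum_iM_i+g\sum_{i<j}\tilde\delta(x_i,x_j)$ using the blocks in (18). The cubic block has zero expectation, since only even $n$ occur. The positive term $\sum W_{ij}\hat a_i^\dagger\hat a_j$ carries the factor $\epsilon(N-n)$, which is at most one for $n\ge1$. The pairing term between sectors $n$ and $n+2$ carries the factor $\epsilon\sqrt{(N-n)_+(N-n-1)_+}$, which differs from one by at most $\epsilon(n+1)$. Finally, $\tilde\delta\le\delta+\int\phi^4$. Therefore
$$\langle\Psi,(H-Ne_{\rm GP})\Psi\rangle\le-b_K+2\epsilon\|(\mathcal N+1)\Phi\|\,\|\hat B\Phi\|+\frac g2\Big(I+\langle\mathcal N^2\rangle\int\phi^4\Big)\le-b_K+\frac{CR^{10}}N .$$
As $E_N-Ne_{\rm GP}\le0$ and $\|\Psi\|\le1$, the left side is at least $E_N-Ne_{\rm GP}$. Letting $K\to\infty$ completes the proof of (a). ∎

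### 3.3 Ground-state Energies with the Local Conditions

Fix a cell in (4). Let $\rho_n$ be the density of $\gamma_n$, and $T_n=\operatorname{Tr}p^2\gamma_n$. Apply (16) with $n$ particles, use $\int\rho_n^2\le\sqrt{T_n}$, and minimise over $T_n$:
$$\tfrac18nT_n+\tfrac g2n(n-1)\operatorname{Tr}\delta\Gamma_n\ge\tfrac g2\int(n\rho_n)^2-Cg^2n^{5/3}.$$
This also holds for $n=0,1$, where the interaction term is absent.

The cell has length $2\ell_0$, so $n^2\le2\ell_0\int(n\rho_n)^2$ whenever $w_n>0$. Also $n^{5/3}\le n_*^{-1/3}n^2+n_*^{2/3}n$ for any $n_*>0$. With $n_*=N^{3/2}/R_0^3$, the right side is therefore at least
$$\tfrac g2(1-\eta)\int(n\rho_n)^2-\frac{CR_0^4}Nn,\qquad\eta=\frac{CR_0^2}N .$$

Suppose $\eta\le1$. Average with the weights $w_n$, use convexity of the square, and sum over cells. We have $\sum_j\chi_j^4\le1$, with equality on $[-R_0,R_0]$. We also have $\sum_j\chi_j^2\le2$ and $\sum_j\operatorname{Tr}p^2\chi_j\gamma\chi_j\le4T+C\ell_0^{-2}$. Since $\ell_0^{-2}=R_0^4/N$ and $gN\ge\beta$,
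$$e(\Gamma)\ge(1-\eta)\Big(\tfrac12\int x^2\rho+\tfrac\beta2\int_{-R_0}^{R_0}\rho^2\Big)-\frac{CR_0^4}N .$$
The bracket is at least $e_{\rm TF}$, because $\rho^2\ge2\rho\rho_{\rm TF}-\rho_{\rm TF}^2$ and $\frac12x^2+\beta\rho_{\rm TF}\ge\frac12R_0^2$. Thus
$$E_{\rm loc}\ge Ne_{\rm TF}-C\beta^{4/3}.$$
If $\eta>1$, this follows from $E_{\rm loc}\ge0$. For $\beta\ge1$, (5) and (6) now give
$$1-\frac{E_N}{Ne_{\rm GP}}\le1-\frac{E_{\rm loc}}{Ne_{\rm GP}}\le C\Big[(g^2/N)^{1/3}+\lambda\beta^{-4/3}\Big].\tag{25}$$
Since $E_N\le Ne_{\rm GP}$, this proves (c). ∎

### 3.4 Breakdown of the D and G Conditions

We now construct a feasible 2-RDM whose energy is too low. Random phases divide the condensate into cells, and pair correlations lower the contact energy in each cell. A small positive addition then restores the G condition at little cost.

**Lemma 5.** *If $N\ge C$ and $\beta^2\ge CN$, then*
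$$E_{\rm DG}\le Ne_{\rm GP}\big(1-c\min(g^{4/3},1)\big).\tag{26}$$

*Proof.* **Construction.** Take positive integers $J,d$ with $Jd\le N$, and an amplitude $a>0$. Divide $[-R/2,R/2]$ into $J$ cells of length $\ell=R/J$. On this interval $\beta\phi^2\ge R^2/8$, by (7). Let $0\le\psi_j\le1$ equal one on the middle third of cell $j$ and vanish outside the cell, with $|\psi_j'|\le3/\ell$.

In the span of the first $d+1$ Dirichlet modes of that middle third, choose real orthonormal functions $f_{j1},\dots,f_{jd}$ orthogonal to $\phi$. Let $\Pi_j$ be their projector and $\xi_j=\sum_\alpha f_{j\alpha}\otimes f_{j\alpha}$. Then $\Pi_j(x,x)\le Cd/\ell$ and $\|f_{j\alpha}'\|\le Cd/\ell$.

Let $\vartheta_j$ be independent real random variables with density proportional to $(\sin(t/4)/t)^4$. They have finite variance, and $\mathbb Ee^{iy\vartheta_j}=0$ for $|y|\ge1$. Define
$$u=\phi\,e^{i\sum_j\vartheta_j\psi_j},\qquad r_j=\phi\big(e^{i\vartheta_j\psi_j}-\mathbb Ee^{i\vartheta_j\psi_j}\big),\qquad\Omega_j=\mathbb E|r_j\rangle\langle r_j| .$$
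Then $u=\mathbb Eu+\sum_jr_j$, where the $r_j$ are independent and centred, and $\Pi_ju=0$. Moreover $\mathbb Ee^{-2i\vartheta_j}=0$ and $\mathbb E\,e^{-2i\vartheta_j}r_j=0$, so
$$\mathbb E\,e^{-2i\vartheta_j}u\otimes u=\mathbb E\,e^{-2i\vartheta_j}r_j\otimes r_j.\tag{27}$$
With $\mathsf X$ the exchange operator and $\omega=\sqrt{N/(Jd)}\ge1$, put
$$\Xi=u\otimes u-a\sum_je^{2i\vartheta_j}\xi_j,\qquad G_j=a\omega(Jd\,\Omega_j+\Pi_j),$$
$$\Gamma=\mathbb E|\Xi\rangle\langle\Xi|+\sum_j(1+\mathsf X)\,G_j\otimes G_j .$$
This operator is positive and is supported on symmetric functions. We normalise it at the end, since (1) is homogeneous.

**The G condition.** By (27) and Cauchy–Schwarz, the first term of $\Gamma$ contributes to $s(A)$ at least
$$-\sum_j\Big(2a\,\mathbb E\|\Pi_jAr_j\|\,\|\Pi_jA^\dagger r_j\|+a^2\operatorname{Tr}\Pi_jA^\dagger\Pi_jA\Big).$$
This in turn is at least
$$-\sum_j\Big(\epsilon\operatorname{Tr}\Omega_jA^\dagger A+a^2N\operatorname{Tr}\Pi_jA^\dagger\Omega_jA+a^2\operatorname{Tr}\Pi_jA^\dagger\Pi_jA\Big).$$
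Since $\Pi_ju=0$, we have $\operatorname{Tr}_2\Gamma\ge\mathbb E|u\rangle\langle u|\ge\sum_j\Omega_j$. Hence $\epsilon q(A)$ compensates the first of these terms. The $j$th added operator contributes $|\operatorname{Tr}G_jA|^2+\operatorname{Tr}G_jA^\dagger G_jA$ to $s(A)$. This dominates the other two terms, because $\omega^2Jd=N$ and $\omega\ge1$. Thus (1) holds.

**The energy.** Assume also $Jd^2\le R^4$, so that
$$d^2/\ell^2+R^2+\beta/\ell\le CJR^2 .$$
Let $\mathcal H=h\otimes1+\frac\beta2\delta-e_{\rm GP}$. There are four contributions to $\operatorname{Tr}\mathcal H\Gamma$.

1. The product $u\otimes u$ costs only the phase gradient, at most $C\ell^{-2}$.
2. The cross terms involve only the interaction, since $\Pi_ju=0$. They equal $-a\beta\sum_j\int\phi^2\Pi_j(x,x)\,dx\le-aJdR^2/8$.
3. The $\xi_j$ cost at most $Ca^2Jd\,(d^2/\ell^2+R^2+\beta d/\ell)\le Ca^2NJdR^2$.
4. The added operators cost at most $\sum_j\big(2\operatorname{Tr}G_j\operatorname{Tr}hG_j+\beta\int G_j(x,x)^2dx\big)$.

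To bound the last contribution, note that $G_j$ is supported in cell $j$ and $\Omega_j(x,x)\le\phi^2\le C/R$. Hence $G_j(x,x)\le Ca\omega d/\ell$ and $\operatorname{Tr}G_j\le Ca\omega d$. Also $\sum_j\operatorname{Tr}h\Omega_j\le\mathbb E\langle u,hu\rangle\le C(R^2+\ell^{-2})$. The fourth contribution is therefore at most
$$Ca^2\omega^2Jd^2\,(d^2/\ell^2+R^2+\beta/\ell)\le Ca^2NJdR^2 .$$
Choosing $a$ to be a small constant times $1/N$, we obtain
$$\operatorname{Tr}\mathcal H\Gamma\le\frac{CJ^2}{R^2}-\frac{cJdR^2}N,\qquad1\le\operatorname{Tr}\Gamma\le1+Ca^2Nd\le C .$$

**The parameters.** Take $d=\lceil C_2N^{1/3}\rceil$ and $J=\lfloor\min(R^4/d^2,N/d)\rfloor$. The hypotheses ensure $J\ge1$. The ratio of the positive term to the magnitude of the negative term is at most $CN/d^3$, which is below $\frac12$ for a large constant $C_2$. Finally,
$$\frac{Jd}N\ge c\min(R^4N^{-4/3},1)\ge c\min(g^{4/3},1).$$
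Dividing $\Gamma$ by its trace and using $e_{\rm GP}\asymp R^2$ proves (26). ∎

*Proof of (b).* With suitable constants, the hypothesis forces $N$ to be large and implies the assumptions of Lemma 5. It also gives $\lambda\le C\ln N$.

For $g\le1$, the right side of (25) is at most
$$Cg^{4/3}\big[(g^2N)^{-1/3}+\lambda(g^2N)^{-4/3}\big].$$
For $g\ge1$, it is at most $C[(g^2/N)^{1/3}+\lambda N^{-4/3}]$. In both cases, the choice of constants in (b) makes it an arbitrarily small multiple of $\min(g^{4/3},1)$. Thus $E_N\asymp Ne_{\rm GP}$, and comparing (25) with (26) gives the lower bound in (12).

For the upper bound, (6) and (17) give, for every $\beta\ge1$,
$$1-\frac{E_{\rm DG}}{E_N}\le1-\frac{E_{\rm DG}}{Ne_{\rm GP}}\le C\big(g^{4/3}+\lambda\beta^{-4/3}\big).\tag{28}$$
In the range of (b), the second term is at most $Cg^{4/3}$. The left side never exceeds one. ∎

### 3.5 Thresholds, Densities and Finite Bases

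The fraction of the correlation energy returned by the method is
$$r=\frac{Ne_{\rm GP}-E_{\rm DG}}{Ne_{\rm GP}-E_N}.$$
For large $\beta$ and small $\lambda^3g^2N$, (11) and Lemma 3 give $r=1+O(\lambda^3g^2N)$. If instead $g^2N/\ln N\to\infty$ and $g^2/N\to0$, then (25) and (26) give $r\to\infty$. The method is then less accurate than GP theory.

The total energy has a different threshold. Along any sequence with $N\to\infty$ and $g^2/N\to0$,
$$\frac{E_{\rm DG}}{E_N}\to1\quad\text{if and only if}\quad g\to0,\qquad\text{whereas}\qquad\frac{E_{\rm loc}}{E_N}\to1\ \text{always}.$$
To see this, use (a) on subsequences with bounded $\beta$, and (b), (c) and (28) on those with $\beta\to\infty$.

The proof also controls the density. By Lemma 1, (24) extends to every feasible $\Gamma$. Under the hypothesis of (a), any feasible $\Gamma$ with $e(\Gamma)\le e_{\rm GP}$ therefore satisfies, by (8),
$$1-\langle\phi,\gamma\phi\rangle\le\frac{C(1+\beta)^2}N,\qquad\int|\rho-\phi^2|\le2\sqrt{1-\langle\phi,\gamma\phi\rangle}\le\frac{C(1+\beta)}{\sqrt N}.$$
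At fixed $\beta$, the energy per particle and the density thus converge to those of the ordinary cubic GP equation. The closer agreement with a non-polynomial Schrödinger equation reported in [1] cannot persist in a complete basis as $N\to\infty$.

A small basis conceals the defect in (b). Let $\Gamma$ be supported in the first $K$ oscillator states, with projector $\Pi$. Applying (2) to $A=|\Pi(\cdot,x)\rangle\langle\Pi(\cdot,x)|$ gives
$$\Gamma(x,x;x,x)\ge\rho(x)^2-\epsilon\,\Pi(x,x)\rho(x).$$
Unit vectors in this basis have $\|f'\|\le\sqrt{2K}$, so $\Pi(x,x)\le\sqrt{2K}$. Together with $T\ge\|(\sqrt\rho)'\|^2$, this yields
$$e(\Gamma)\ge e_{\rm GP}-g\sqrt{K/2}.$$
For $g\le1$, the energy lowering in (26) therefore requires $K\ge cg^2N^{4/3}$ orbitals. Increasing $N$ in a fixed basis of 20 orbitals cannot reveal this scaling.

## 4 Concluding Remarks

We have determined how the accuracy of the bosonic 2-RDM method depends on particle number and coupling in the weakly correlated gas. Below $g\sim N^{-1/2}$, up to logarithms, the D and G conditions capture the Bogoliubov energy. At fixed $\beta$ their relative error in the total energy is $O(N^{-2})$. Above this threshold the relative error has exact order $\min(g^{4/3},1)$, so the universality proposed in [1] does not hold in the basis-set limit. At fixed $g$, the local conditions (4) reduce the relative error from a positive constant to $O(N^{-1/3})$.

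The constants have not been evaluated, so the results do not give numerical errors for the particular systems in [1]. A logarithmic window separates (a) from (b), and we do not claim that the rate $1/N$ in (a) is optimal. The accuracy of either relaxation for $g^2\gtrsim N$, including the Tonks–Girardeau limit, is not settled here.
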